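\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\epsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Extreme even order character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best constant in Schur's lower bound for character sums. Every primitive character modulo $q$ has a partial sum of size at least $\frac14\sqrt q$, and for characters of any fixed even order the normalized maximal sums accumulate at every point of $[\frac14,\infty)$. We also show that a conjecture of Granville and Soundararajan on short character sums fails, in its original form, for conductors divisible by all small primes.
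\end{abstract}

\maketitle

\section{Introduction}

One may ask how large the partial sums of a Dirichlet character can be, and how large they have to be. Both questions concern
\[
M(\chi):=\max_{t\leq q}\bigg|\sum_{n\leq t}\chi(n)\bigg|,
\]
where $\chi \pmod q$ is primitive and $q>1$. Paley \cite{Pa} found quadratic characters with $M(\chi)\gg\sqrt q\log\log q$, and Goldmakher and Lamzouri \cite{GL} found such characters of every even order. Montgomery and Vaughan \cite{MV} proved that nothing larger occurs under the Generalized Riemann Hypothesis (GRH). In the other direction, Schur showed that $M(\chi)\gg\sqrt q$ always; see \cite[Chapter 23]{Da}. In this note we determine the optimal constant in Schur's bound, and with it all the limit points of $M(\chi)/\sqrt q$.

\begin{Thm}\label{Main}
Every primitive character $\chi\pmod q$ with $q>1$ satisfies
\begin{equation}\label{eq:quarter}
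M(\chi)\geq\tfrac14\sqrt q .
\end{equation}
Conversely, let $g\geq2$ be even and let $c\geq\frac14$. Then there is an infinite sequence of even primitive characters $\chi\pmod q$ of order $g$ along which
\[
M(\chi)=(c+o(1))\sqrt q .
\]
\end{Thm}

Let us compare this with what was known. Schur's argument gives the constant $1/(2\pi)$, and Parseval's identity gives
\[
M(\chi)^2\geq\frac{q}{2\pi^2}\sum_{\substack{n\geq1\\(n,q)=1}}\frac1{n^2},
\]
hence the constant $0.225\ldots$. For odd $q$ the powers of $2$ in this sum already force $M(\chi)>0.259\sqrt q$. Characters of odd order have odd conductor, so the second half of Theorem \ref{Main} is false for every odd $g$. For sums over arbitrary intervals, S\'ark\"ozy \cite{Sa} and Sokolovski\u{\i} \cite{So} obtained the asymptotic constants $1/\pi$ and $1/(2\sqrt2)$. Lemma \ref{lem:lower} and Theorem \ref{Main} show that the optimal constant in that problem is $1/2$.

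The inequality \eqref{eq:quarter} is easy, and the work lies in showing that it is sharp. For this the graph of the partial sums must look like a square wave, without the overshoot of about $18\%$ which comes from truncating its Fourier series. De la Bret\`eche and Tenenbaum \cite{BT} discovered that this Gibbs phenomenon disappears when one sums over integers free of large prime factors. We use a random variant of their idea, which needs no information on the distribution of such integers. To pass from a random model to genuine characters we bound moments of dyadic blocks, as in \cite{MV2} and \cite{BGGK}. The intermediate values of $c$ come from Paley's construction, carried out one prime at a time.

Our extremal characters depend on the prime $2$ dividing the conductor. Putting all the small primes into the conductor has a different consequence. Let $\Psi(x,y;\chi)$ be the sum of $\chi(n)$ over the integers $n\leq x$ with no prime factor above $y$, and let $\chi_0$ be the principal character modulo $q$. Granville and Soundararajan \cite[Conjecture 1]{GS1} conjectured that for some constant $A$,
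\begin{equation}\label{eq:GS}
\sum_{n\leq x}\chi(n)=\Psi(x,y;\chi)+o\big(\Psi(x,y;\chi_0)\big)
\end{equation}
with $y=(\log q+\log^2x)(\log\log q)^A$, uniformly for nonprincipal $\chi\pmod q$ and $1\leq x\leq q$.

\begin{Thm}\label{Short}
Let $g\geq2$ be even. There are arbitrarily large $q$, primitive characters $\chi\pmod q$ of order $g$, and $x\asymp(\log q)^2$, such that
\[
\bigg|\sum_{n\leq x}\chi(n)\bigg|\gg\frac{(\log q)^{3/2}}{\log\log q}
\qquad\text{and}\qquad
\Psi(x,y;\chi_0)\leq y\quad\text{for all }y\geq1 .
\]
In particular, for fixed $\eps>0$, \eqref{eq:GS} fails for every $y\leq(\log q)^{3/2-\eps}$.
\end{Thm}

Theorem \ref{Short} exploits the normalization of the error term in \eqref{eq:GS}. It casts no doubt on the conjecture for prime moduli, or with $\Psi(x,y;1)$ in the error term. Neither theorem reaches the central open problem of the subject, which is to lower the GRH bound $M(\chi)\leq(2e^\gamma/\pi+o(1))\sqrt q\log\log q$ of \cite{GS2} by the conjectured factor of $2$. We have not been able to do that.

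All our proofs are unconditional. Section 2 assembles the tools for Theorem \ref{Main}, and the last two sections prove the theorems.

\section{Ingredients}

We write $e(x):=e^{2\pi ix}$, and $\|F\|$ for the supremum of $|F|$ on the real line. The Gauss sum $\tau(\chi):=\sum_{n\leq q}\chi(n)e(n/q)$ of a primitive character has modulus $\sqrt q$. The nonprincipal character modulo $4$ is $\chi_{-4}$. The letter $p$ denotes a prime, and $N$ always runs through $1,2,4,8,\ldots$.

We start with the lower bound.

\begin{lem}\label{lem:lower}
If $\chi\pmod q$ is primitive and $q>1$, then $|\sum_{n\in I}\chi(n)|\geq\frac12\sqrt q$ for some interval $I$. Consequently \eqref{eq:quarter} holds.
\end{lem}

\begin{proof}
Let $v(x)$ be $\cos2\pi x$ or $\sin2\pi x$, according as $\chi$ is even or odd. Since $\chi$ sums to zero over a period,
\[
\sqrt q=\bigg|\sum_{n\bmod q}\chi(n)v(n/q)\bigg|
=\bigg|\int_{-1}^1\sum_{\substack{n\bmod q\\ v(n/q)>u}}\chi(n)\,du\bigg| .
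\]
The inner sum runs over consecutive residues, which proves the first claim. A sum over an interval is a difference of two partial sums, so it has modulus at most $2M(\chi)$.
\end{proof}

Our main technical tool bounds the dyadic blocks
\[
B_N(a):=\max_\theta\bigg|\sum_{N\leq n<2N}\frac{a(n)}ne(n\theta)\bigg|
\]
of a random sequence. Let $\Q_N$ be the set of integer vectors $\bn=(n_1,\dots,n_4)\in[N,2N)^4$ with $n_1-n_2=n_3-n_4$. Let $k(\bn)$ be the product of the primes which divide $n_1$ to an odd power and do not divide $n_2n_3n_4$. Given $0<\delta\leq\frac15$ and $z\geq2$, put
\[
\rho(\bn):=\prod_{\substack{p\mid k(\bn)\\p>z}}p^{-\delta},
\qquad
K:=\prod_{p\leq z}\Big(1+\frac{p^\delta-1}p\Big).
\]

\begin{lem}\label{lem:blocks}
Every bounded random sequence $a$ satisfies
\begin{equation}\label{eq:fourth}
\big(\E B_N(a)\big)^4\leq\frac2{N^3}\sum_{\bn\in\Q_N}
\Big|\E\, a(n_1)\overline{a(n_2)a(n_3)}a(n_4)\Big| .
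\end{equation}
For $u\geq1$, at most $O(N^3/u)$ vectors in $\Q_N$ have $(n_1,n_j)>u$ for some $j\geq2$. Finally,
\begin{equation}\label{eq:rho}
\sum_{\bn\in\Q_N}\rho(\bn)\ll KN^{3-\delta/2}.
\end{equation}
The implied constants are absolute.
\end{lem}

\begin{proof}
Expanding the square gives
\[
B_N(a)^2\leq\sum_{|h|<N}\bigg|\sum_{\substack{N\leq n_1,n_2<2N\\n_1-n_2=h}}\frac{a(n_1)\overline{a(n_2)}}{n_1n_2}\bigg| .
\]
We apply Cauchy--Schwarz in $h$, take expectations, and use $(\E B_N)^4\leq\E B_N^4$ to obtain \eqref{eq:fourth}.

Any three coordinates determine an element of $\Q_N$. The number of pairs in $[N,2N)$ with greatest common divisor above $u$ is at most $\sum_{d>u}(2N/d)^2\ll N^2/u$. This proves the second claim.

For \eqref{eq:rho}, discard the vectors for which some $(n_1,n_j)$ with $j\geq2$ exceeds $N^{1/10}$, and those for which $n_1$ has a square factor exceeding $N^{1/5}$. There are $O(N^{3-1/10})$ of these. The others have $k(\bn)\geq N^{4/5-3/10}=N^{1/2}$, and so
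\[
\rho(\bn)\leq N^{-\delta/2}\prod_{p\mid n_1,\ p\leq z}p^\delta .
\]
Writing $p^\delta=1+(p^\delta-1)$ and expanding, we see that the last product sums to at most $2NK$ over $n_1<2N$. This gives \eqref{eq:rho}.
\end{proof}

We now introduce the random model. A random completely multiplicative function $f$ is \emph{admissible} if $f(2)=0$, the values of $f$ at odd primes are independent and lie in $\{\pm1\}$, and for some $\delta$ and $z$ as above
\[
|\E f(p)|\leq p^{-\delta}\qquad\text{for all }p>z .
\]
Then $|\E f(n_1n_2n_3n_4)|\leq\rho(\bn)$, and Lemma \ref{lem:blocks} gives
\begin{equation}\label{eq:decay}
\E B_N(f)\ll_{z,\delta}N^{-\delta/8}.
\end{equation}
Thus, almost surely, the series
\[
F_f(\theta):=\frac1\pi\sum_{n\geq1}\frac{f(n)}n\sin2\pi n\theta ,
\]
summed in dyadic blocks, converges uniformly. We use the notation $F_a$ for other sequences $a$ as well. The next result produces a square wave with no overshoot.

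\begin{pro}\label{pro:flat}
For every $\eps>0$ there is an admissible $f$ such that $\|F_f\|<\frac14+\eps$ with positive probability.
\end{pro}

\begin{proof}
Let $\delta$ be small and take $z=\delta^{-5}$, so that $K\leq\exp(O(\delta\log z))\ll1$. Define an admissible $f$ by
\[
f(p)=1\quad(2<p\leq z),\qquad \E f(p)=p^{-\delta}\quad(p>z).
\]
Write $f=m+r$, where $m(n):=\E f(n)$. It suffices to show that $\|F_m\|\leq\frac14+o(1)$ and $\E\|F_r\|=o(1)$ as $\delta\to0$.

Let $s(n)=n^{-\delta}$ for odd $n$, and $s(n)=0$ for even $n$. Since $n^{-\delta}\Gamma(\delta)=\int_0^\infty e^{-nt}t^{\delta-1}dt$, we have
\[
F_s(\theta)=\frac1{2\pi\Gamma(\delta)}\int_0^\infty\arctan\Big(\frac{\sin2\pi\theta}{\sinh t}\Big)t^{\delta-1}\,dt .
\]
The integrand is largest in modulus at $\theta=\frac14$. Hence
\[
\|F_s\|=F_s(\tfrac14)=\frac1\pi L(1+\delta,\chi_{-4})=\frac14+o(1).
\]
The function $m$ is multiplicative, and $m=h*s$ with $h$ multiplicative and supported on odd integers. For odd $p$ and $j\geq1$,
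\[
h(p^j)=m(p^j)-p^{-\delta}m(p^{j-1})=
\begin{cases}
1-p^{-\delta}&\text{if }p\leq z,\\
0&\text{if $p>z$ and $j$ is odd},\\
1-p^{-2\delta}&\text{if $p>z$ and $j$ is even}.
\end{cases}
\]
Therefore $\sum_d|h(d)|/d\leq\exp(O(\delta\log z))=1+o(1)$. As $F_m(\theta)=\sum_dh(d)F_s(d\theta)/d$, we conclude that $\|F_m\|\leq\frac14+o(1)$.

We turn to $r$. For $\bn\in\Q_N$, the variable $Z=r(n_2)r(n_3)r(n_4)$ is bounded by $8$ and does not involve the values $f(p)$ with $p\mid k(\bn)$. Averaging over these values first gives
\[
|\E\, r(n_1)Z|\leq|\E f(n_1)Z|+|\E f(n_1)|\,|\E Z|\leq16\rho(\bn).
\]
Moreover, $r(n_1)$ has mean zero, and it is independent of $Z$ unless $n_1$ shares a prime $p>z$ with $n_2n_3n_4$. So $\E\,r(n_1)Z$ vanishes for all but $O(N^3/z)$ vectors. Lemma \ref{lem:blocks} now yields
\[
\E\|F_r\|\ll\sum_N\min\big(z^{-1/4},N^{-\delta/8}\big)
\ll\frac{\log z}{\delta z^{1/4}}\ll\delta^{1/4}\log\frac1\delta=o(1). \qedhere
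\]
\end{proof}

Our last ingredient says that whatever the model does with positive probability is also done by characters of order $g$. It uses two classical results. P\'olya's Fourier expansion (see \cite{MV}) states that for an even primitive $\chi\pmod q$ with $q>1$, and for $H\geq2$,
\begin{equation}\label{eq:Polya}
\sum_{n\leq q\theta}\chi(n)=\frac{\tau(\chi)}\pi\sum_{n<H}\frac{\overline\chi(n)}n\sin2\pi n\theta+O\Big(1+\frac{q\log q}H\Big).
\end{equation}
Burgess's bound \cite{Bu} states that the sum of a nonprincipal character modulo $Q$ over an interval of length $D$ is $O_\eps(D^{1/2}Q^{3/16+\eps})$.

\begin{pro}\label{pro:realize}
Let $g\geq2$ be even and $c,\eps>0$. Suppose that $f$ is admissible, and that $\big|\|F_f\|-c\big|<\eps$ with positive probability. Then there are infinitely many even primitive characters $\chi\pmod q$ of order $g$ with $|M(\chi)/\sqrt q-c|<4\eps$.
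\end{pro}

\begin{proof}
Let $\kappa$ be the probability in the hypothesis. Implied constants may depend on the parameters $z,\delta$ of $f$. Let $w$ be a large power of $2$, and let $F_{f,w}$ be the part of $F_f$ with $n<w$. By \eqref{eq:decay} and Markov's inequality,
\begin{equation}\label{eq:head}
\big|\|F_{f,w}\|-c\big|<2\eps\quad\text{with probability at least }\kappa/2 .
\end{equation}

Choose a prime $\ell>w$ which splits completely in the field generated by all the $g$th roots of $1$, of $-1$, and of the primes below $w$. Then $\ell\equiv1\pmod g$. A character $\psi\pmod\ell$ of order $g$ is even, and $\psi(n)=1$ for $1\leq n<w$.

Put $P=\prod_{p<w}p$, and let $D$ be a large multiple of $P$. We pick a random integer $d$ as follows. Sample $f$, and let $b$ be the least odd positive integer with $\big(\frac{8b}p\big)=f(p)$ for all odd $p<w$. Then take $d$ uniformly among the integers in $(D,2D]$ congruent to $b$ modulo $P$. Set
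\[
\chi_d(n):=\psi(n)\Big(\frac{8d}n\Big),
\]
so that $\chi_d(n)=f(n)$ for $n<w$. Below, $o(1)$ refers to $D\to\infty$ with $w$ and $\ell$ fixed. With probability at least $1-2/w-o(1)$, the integer $d$ is squarefree and coprime to $\ell$. In that case $\chi_d$ is an even primitive character of conductor $q=8d\ell$, and its order is $\operatorname{lcm}(2,g)=g$. Applying \eqref{eq:Polya} with a power of two $H\asymp D^{3/5}$, we find for such $d$ that
\begin{equation}\label{eq:compare}
\bigg|\frac{M(\chi_d)}{\sqrt q}-\|F_{f,w}\|\bigg|\leq\sum_{w\leq N<H}B_N(\chi_d)+o(1).
\end{equation}

We bound the right side on average over all $d$. Let $N<H$ and $\bn\in\Q_N$, and put $n=n_1n_2n_3n_4$. We claim that
\begin{equation}\label{eq:claim}
\Big|\E\Big(\frac{8d}n\Big)\Big|\leq\rho(\bn)+O_w(D^{-1/25}).
\end{equation}
We may assume that $n$ is odd. Write $n=n'n''$, where $n'$ is composed of primes below $w$ and $(n'',P)=1$. Then $\big(\frac{8d}{n}\big)=f(n')\big(\frac{8d}{n''}\big)$.

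Suppose first that $n''$ is not a square. Condition on $f$, and detect $d\equiv b\pmod P$ with characters modulo $P$. The product of any of these with $\big(\frac{\cdot}{n''}\big)$ is nonprincipal modulo $Pn''\ll_wD^{12/5}$. By Burgess's bound, the mean of $\big(\frac{8d}{n''}\big)$ is $O_w(D^{-1/25})$.

Suppose instead that $n''$ is a square. By inclusion--exclusion, the conditional mean of $\big(\frac{8d}{n''}\big)$ is $\phi(n'')/n''+O_w(D^{-1/25})$, whatever the value of $b$. In this case $k(\bn)$ divides $n'$, and so $|\E f(n')|\leq\rho(\bn)$. This proves \eqref{eq:claim}.

Since $\psi$ is not random, \eqref{eq:claim} and Lemma \ref{lem:blocks} give
\[
\sum_{w\leq N<H}\E B_N(\chi_d)\ll w^{-\delta/8}+O_w(D^{-1/100}\log D).
\]
Take first $w$ and then $D$ large. With probability greater than $1-\kappa/2$, the integer $d$ is squarefree and coprime to $\ell$, and the right side of \eqref{eq:compare} is less than $2\eps$. This event meets the one in \eqref{eq:head}. We obtain a suitable character of conductor greater than $D$.
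\end{proof}

\section{Proof of Theorem \ref{Main}}

Lemma \ref{lem:lower} gives \eqref{eq:quarter}. Fix $c\geq\frac14$ and $\eps>0$. By Proposition \ref{pro:realize}, it is enough to find an admissible $f'$ for which $\big|\|F_{f'}\|-c\big|<2\eps$ with positive probability. We start from the function $f$ of Proposition \ref{pro:flat} and change it at one prime at a time.

Suppose that $f_1$ and $f_2$ are admissible and differ only at $p$. Then $f_2=h*f_1$, where $h$ is supported on the powers of $p$, $h(1)=1$ and $|h(p^j)|\leq2$. Almost surely
\[
F_{f_2}(\theta)=\sum_{j\geq0}\frac{h(p^j)}{p^j}F_{f_1}(p^j\theta),
\]
because both sides are continuous and have the same Fourier coefficients. Hence
\begin{equation}\label{eq:flip}
\|F_{f_2}\|\leq\frac{p+1}{p-1}\|F_{f_1}\| .
\end{equation}

Choose an integer $y_0\geq2$ with $\frac{y_0+1}{y_0-1}(c+\eps)<c+2\eps$. For integers $y\geq y_0$, let $f_y$ be obtained from $f$ by resetting its value to $\chi_{-4}(p)$ at each prime $y_0<p\leq y$. Let $f_y^*$ be obtained by doing this at every prime $p\leq y$. All these functions are admissible. The Fej\'er means of a function are bounded by its supremum. Evaluating them at $\theta=\frac14$ and using \eqref{eq:flip}, we get
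\[
\|F_{f_y}\|\gg_{y_0}\|F_{f_y^*}\|\geq\frac1\pi\sum_{\substack{n\leq y\\ n\text{ odd}}}\frac1n\Big(1-\frac ny\Big),
\]
which tends to infinity with $y$.

With positive probability, $\|F_{f_{y_0}}\|=\|F_f\|<\frac14+\eps\leq c+\eps$. On this event, take the least $y$ with $\|F_{f_y}\|\geq c+\eps$. By \eqref{eq:flip},
\[
c+\eps\leq\|F_{f_y}\|<c+2\eps .
\]
There are only countably many $y$, so some fixed $y$ satisfies these inequalities with positive probability. We take $f'=f_y$, and Theorem \ref{Main} follows. \qed

\section{Proof of Theorem \ref{Short}}

Fix a character $\psi$ of order $g$ and odd prime conductor $\ell$. Let $z>\ell$ be large, and put
\[
P=\prod_{p\leq z}p,\qquad x=z^2,\qquad D=e^z,\qquad k=\Big\lfloor\frac z{32\log z}\Big\rfloor .
\]
Let $\mathcal D$ be the set of squarefree $d\leq D$ coprime to $P$. For $d\in\mathcal D$, the character $\chi_d:=\psi\cdot\big(\frac{4Pd/\ell}{\cdot}\big)$ is primitive of order $g$, and its conductor $q=4Pd$ satisfies $\log q\asymp z$. An integer $n\leq x$ coprime to $q$ is either $1$ or a prime. This shows that $\Psi(x,y;\chi_0)\leq y$, and that
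\[
\sum_{n\leq x}\chi_d(n)=1+\sum_{z<p\leq x}c_p\Big(\frac dp\Big),
\]
where the $c_p$ have modulus $1$ and do not depend on $d$.

Let $R\asymp z^2/\log z$ be the number of primes in $(z,x]$. Taking for $b_p$ either the real parts or the imaginary parts of the $c_p$, we can arrange that $\sum b_p^2\geq R/2$. Put $T(d)=\sum_{z<p\leq x}b_p\big(\frac dp\big)$. We expand $\sum_{d\in\mathcal D}T(d)^{2k}$ as a sum over $2k$-tuples of primes, and sort the tuples by their product $n\leq x^{2k}$.

If $n$ is not a square, then M\"obius inversion and periodicity give $\sum_{d\in\mathcal D}\big(\frac dn\big)\ll2^{\pi(z)}n\sqrt D$. As $x^{4k}\leq D^{1/4}$, these tuples contribute at most $D^{3/4+o(1)}$ in total. If $n$ is a square, the contribution of the tuple is nonnegative, and $\sum_{d\in\mathcal D}\big(\frac dn\big)\gg D/z$ because $\mathcal D$ contains the primes in $(x,D]$. We keep only the tuples consisting of $k$ distinct primes followed by a permutation of them. This gives
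\[
\sum_{d\in\mathcal D}T(d)^{2k}\gg\frac Dz\,k!\,\Big(\frac R2-k\Big)^k .
\]
Hence $|T(d)|\gg\sqrt{kR}\gg z^{3/2}/\log z$ for some $d\in\mathcal D$, which is the required lower bound. The last assertion of the theorem follows, since $|\Psi(x,y;\chi_d)|\leq\Psi(x,y;\chi_0)\leq y$. \qed

\end{document}
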